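\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,mathtools,enumitem,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Span}{Span}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}

\title[A singularity criterion for substitutions]{An elementary proof of Yaari's singularity criterion for substitution dynamical systems}
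\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yaari's theorem that a substitution $\Z$- or $\R$-action has purely singular spectrum when, under suitable algebraic assumptions, its essential Lyapunov exponent is less than half the logarithm of the Perron--Frobenius eigenvalue. A triangle inequality for spectral measures replaces the local dimension estimates of the earlier proofs, and recognizability is not needed. We also reprove the underlying characterization of uniformly distributed toral orbits, with a pair count in place of the theorem of van der Poorten and Evertse.
\end{abstract}

\maketitle

\section{Introduction}
The spectrum of a primitive substitution can have an absolutely continuous component, as the Rudin--Shapiro substitution shows \cite{Queffelec}, and there are few tools for ruling one out when the length is not constant. One of them is the growth rate of a product of matrices of trigonometric polynomials. Baake et al.\ \cite{BFGR,BGM} used it to prove that certain self-similar tilings have singular diffraction. Bufetov and Solomyak \cite{BS14,BS20}, who call the product the spectral cocycle, related its pointwise growth to the local dimension of spectral measures. In \cite{BS22} they combined this relation with an equidistribution theorem of Host \cite{Host}, and obtained a singularity criterion for $\Z$-actions whose substitution matrix has an irreducible characteristic polynomial.

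Yaari \cite[Theorem 4.5]{Yaari} extended the criterion to the reducible case and to a family of $\R$-actions. His proof imports two substantial results. The first is the theorem of van der Poorten \cite{vdP} and Evertse \cite{Evertse} on repeated values of linear recurrences, which rests on the $p$-adic subspace theorem. (An earlier approach to the same equidistribution, by Meiri \cite{Meiri}, uses $p$-adic analysis.) The second is the local dimension bound of \cite{BS20}. It comes from estimates of twisted ergodic integrals, and it reaches the whole spectrum through Moss\'e's recognizability theorem \cite{Mosse}. The more direct argument for $\Z$-actions in \cite[Section 4]{BS22} and the later extension to random $S$-adic systems \cite{Sol24} also go through local dimensions. The simplifications in \cite{RS,Sol25} concern the computation of the exponent, and take the criterion as given.

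Here we prove Yaari's criterion in full (Theorem \ref{main theorem}) without either result. In Section \ref{ud section} we observe that uniform distribution requires only a power saving in the number of repeated values, and that such a saving follows by counting pairs of zeros. This reproves his characterization of uniformly distributed orbits. Section \ref{subspace section} passes to invariant subtori. In Section \ref{substitution section} we view the tiling flow as a factor of the flow whose tiles are its $n$-th order supertiles. A function living on one tile type lifts to a sum of translates of functions of small norm, and the triangle inequality then bounds its spectral measure by the cocycle. Section \ref{examples section}, which is not part of the proof, shows that the resulting growth condition is sharp.

Besides basic linear algebra and measure theory, we use Weyl's criterion, the spectral theorem, the Perron--Frobenius theorem and the unique ergodicity of primitive substitutions. The Furstenberg--Kesten theorem serves only to define the exponent in the statement.

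\section{Linear recurrences and uniform distribution}\label{ud section}
Write $e(x)=\exp(2\pi i x)$. Sequences are indexed by $n\ge0$. A sequence in a torus is \emph{uniformly distributed} (u.d.) if the averages of each continuous function along it converge to the Haar integral of that function. By Weyl's criterion \cite{Weyl}, it suffices that the averages of each nontrivial character tend to $0$. A non-singular matrix is \emph{non-degenerate} if no quotient of two distinct eigenvalues is a root of unity.

This section proves the following result, which is \cite[Theorem 2.4]{Yaari}.

\begin{theorem}\label{ud theorem}
For a non-singular $A\in M_d(\Z)$ and $\bv\in\Q^d$, the following are equivalent:
\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item $(A^n\omega\bv)$ is u.d.\ in $\T^d$ for Lebesgue-a.e.\ $\omega\in\R$;
\item $A$ is non-degenerate, none of its eigenvalues is a root of unity, and $\bv,A\bv,\dots,A^{d-1}\bv$ are linearly independent.
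\end{enumerate}
\end{theorem}

We need two lemmas. The first is the classical mean square argument of Weyl \cite{Weyl}; see also \cite{DEL}.

\begin{lemma}\label{weyl lemma}
Let $(x_n)$ be a real sequence and $\delta>0$. If the number of pairs $m,n<N$ with $|x_m-x_n|<1$ is $O(N^{2-\delta})$, then
\[ W_N(\omega)\coloneqq\frac1N\sum_{n<N}e(\omega x_n)\longrightarrow0\quad\text{for a.e.\ }\omega\in\R. \]
\end{lemma}
\begin{proof}
The kernel $K(\omega)=\bigl(\frac{\sin\pi\omega}{\pi\omega}\bigr)^2$ is positive a.e.\ and has Fourier transform $\max\{0,1-|t|\}$. Expanding the square gives $\int_\R|W_N|^2K\,d\omega=O(N^{-\delta})$. Hence, for an integer $q>1/\delta$, the series $\sum_j|W_{j^q}|^2$ converges a.e. Finally, $|W_N|\le|W_{j^q}|+(1+1/j)^q-1$ whenever $j^q\le N<(j+1)^q$.
\end{proof}

\begin{definition}
A \emph{non-degenerate recurrence sequence of order $r\ge1$} is a sequence
\[ x_n=\sum_{i=1}^s p_i(n)\lambda_i^n,\qquad r=\sum_{i=1}^s(1+\deg p_i), \]
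where the $p_i$ are non-zero complex polynomials, the $\lambda_i$ are non-zero complex numbers, and $\lambda_i/\lambda_j$ is not a root of unity for $i\ne j$.
\end{definition}

The second lemma is a very weak form of the Skolem--Mahler--Lech theorem. Its proof uses the familiar device of intersecting a set with its translates, as in Hilbert's cube lemma and in the density zero theorem of Bell, Ghioca and Tucker \cite{BGT}.

\begin{lemma}\label{zero lemma}
A non-degenerate recurrence sequence of order $r$ vanishes for at most $3N^{1-2^{-r}}$ indices $n<N$.
\end{lemma}
\begin{proof}
We use induction on $r$. A sequence of order $1$ never vanishes. Let $r\ge2$, and for $k\ge1$ put
\[ y^{(k)}_n=x_{n+k}-\lambda_1^kx_n=\sum_{i=1}^s\bigl(\lambda_i^kp_i(n+k)-\lambda_1^kp_i(n)\bigr)\lambda_i^n. \]
For $i\ge2$ the polynomial in parentheses has the same degree as $p_i$, because $\lambda_i^k\ne\lambda_1^k$. For $i=1$ it is zero if $p_1$ is constant, and has degree $\deg p_1-1$ otherwise. So $y^{(k)}$ is non-degenerate of order $r-1$.

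Let $Z$ be the number of $n<N$ with $x_n=0$. If $x_n=x_{n+k}=0$, then $y^{(k)}_n=0$. Counting ordered pairs of zeros according to their distance $k$, we get
\[ Z^2\le N+2\sum_{k=1}^{N-1}3N^{1-2^{1-r}}\le 9N^{2-2^{1-r}}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ud theorem}]
Rescaling $\omega$, we may take $\bv\in\Z^d$.

Assume (ii) and fix $\bh\in\Z^d\setminus\{\mathbf0\}$. By linear independence, the integers $x_n=\langle A^n\bv,\bh\rangle$ are not all zero. The Jordan form shows that they form a non-degenerate recurrence sequence of order at most $d$, whose $\lambda_i$ are eigenvalues of $A$. No $\lambda_i$ is a root of unity, so for every constant $c$ the sequence $x_n-c\cdot1^n$ is non-degenerate of order at most $d+1$. By Lemma \ref{zero lemma}, each value occurs at most $3N^{1-\delta}$ times among $x_0,\dots,x_{N-1}$, where $\delta=2^{-d-1}$. As the $x_n$ are integers, Lemma \ref{weyl lemma} applies. There are countably many $\bh$, so Weyl's criterion gives (i).

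For the converse, which is not used later, suppose that $(A^n\omega\bv)$ is u.d.\ for some $\omega$. Then
\begin{equation}\label{nonconstant}
n\mapsto\langle A^{kn}\bv,\bh\rangle\ \text{ is non-constant for all $k\ge1$ and $\bh\in\Z^d\setminus\{\mathbf0\}$.}
\end{equation}
Otherwise every $k$-th point of the orbit would lie in one level set of a nontrivial character, whereas a u.d.\ sequence visits a closed null set with frequency zero. By \eqref{nonconstant}, the integer matrix $(A^t)^k-I$ has trivial kernel, so no eigenvalue of $A$ is a root of unity. Also by \eqref{nonconstant}, the vectors $A^{kn}\bv$, $n\ge0$, span $\Q^d$. For $k=1$ this gives the linear independence, by the Cayley--Hamilton theorem. For general $k$ it says that $A^k$ has a cyclic vector, so its eigenspaces in $\C^d$ are one-dimensional. Hence distinct eigenvalues of $A$ have distinct $k$-th powers.
\end{proof}

\section{The minimal subspace}\label{subspace section}
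A subspace of $\R^d$ is \emph{rational} if it is spanned by rational vectors, or equivalently, defined by rational linear equations. Let $A\in M_d(\Z)$. Following \cite{Yaari}, we call the smallest $A$-invariant rational subspace $V$ containing a vector $\bv\ne\mathbf0$ the \emph{minimal subspace} of $\bv$. Put $\T_V=V/(V\cap\Z^d)$, and let $m_V$ be its Haar probability measure. A basis of the lattice $V\cap\Z^d$ identifies $\T_V$ with $\T^{\dim V}$, and $A|_V$ with an integer matrix.

Suppose that $A$ is primitive and $d\ge2$. The Perron--Frobenius theorem says that the spectral radius $\theta>1$ of $A$ is an algebraically simple eigenvalue, and that
\begin{equation}\label{pf}
\theta^{-n}A^n\bw\ \text{ converges to a positive eigenvector for every }\bw>\mathbf0.
\end{equation}
Here positivity is entrywise. We write $p_\theta$ for the minimal polynomial of $\theta$ over $\Q$.

The next proposition is the part of \cite[Corollary 3.7]{Yaari} that we need. In case (a) the argument is essentially Yaari's.

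\begin{proposition}\label{ud proposition}
Let $A\in M_d(\Z)$, $d\ge2$, and assume one of the following:
\begin{enumerate}[font=\normalfont,label=(\alph*)]
\item $A$ is primitive, $V=\ker p_\theta(A)$, and $\bv\in V$ is positive;
\item $\bv\in\Q^d\setminus\{\mathbf0\}$, $V=\Span_\R\{\bv,\dots,A^{d-1}\bv\}$, and $A|_V$ is non-singular and non-degenerate, with no root of unity among its eigenvalues.
\end{enumerate}
Then $V$ is the minimal subspace of $\bv$, no eigenvalue of $A|_V$ is zero or a root of unity, and $(A^n\omega\bv)$ is u.d.\ in $\T_V$ for a.e.\ $\omega\in\R$.
\end{proposition}
\begin{proof}
(a) The characteristic polynomial of $A|_V$ is a power of the irreducible polynomial $p_\theta$, and it equals $p_\theta$ because $\theta$ is simple. Hence no eigenvalue of $A|_V$ is zero or a root of unity, and the only invariant rational subspaces of $V$ are $\{\mathbf0\}$ and $V$. In particular, $V$ is the minimal subspace of $\bv$.

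A nontrivial character of $\T_V$ has the form $e\circ h$, where $h\neq0$ is a linear functional on $V$ with integer values on $V\cap\Z^d$. The subspace $\bigcap_{n\ge0}\ker(h\circ A^n|_V)$ is invariant, rational and proper, so it is zero. Therefore $h$ does not vanish at the eigenvector $\bu=\lim\theta^{-n}A^n\bv\in V$. The sequence $x_n=h(A^n\bv)\sim h(\bu)\theta^n$ is then eventually monotone with steps of size at least $1$, and Lemma \ref{weyl lemma} applies with $\delta=1$. Weyl's criterion completes the proof.

(b) The subspace $V$ is invariant by the Cayley--Hamilton theorem, and is clearly minimal. Apply Theorem \ref{ud theorem} to $A|_V$ and its cyclic vector $\bv$, written in a basis of $V\cap\Z^d$.
\end{proof}

\section{Applications to substitutions}\label{substitution section}
Let $\zeta$ be a substitution on $\mathcal A=\{0,\dots,d-1\}$, $d\ge2$, that is, a map from letters to non-empty words, extended by concatenation. From now on $A=S_\zeta^t$ is the transposed substitution matrix, so $A_{bc}$ counts the occurrences of $c$ in $\zeta(b)$. We assume that $\zeta$ is primitive, meaning that $A$ is. Let $X_\zeta\subset\mathcal A^\Z$ consist of the sequences all of whose finite subwords occur in the words $\zeta^n(a)$. The shift $T$ on $X_\zeta$ has a unique invariant probability measure $\mu$ \cite[Chapter 5]{Queffelec}, and $(X_\zeta,T,\mu)$ is the \emph{substitution $\Z$-action}.

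For a word $\alpha=\alpha_1\dots\alpha_k$ and $\bxi\in\R^d$, put $|\alpha|_{\bxi}=\xi_{\alpha_1}+\dots+\xi_{\alpha_k}$. Note that $|\zeta^n(\alpha)|_{\bxi}=|\alpha|_{A^n\bxi}$. The \emph{spectral cocycle} of \cite{BS20} consists of the $\Z^d$-periodic matrix functions
\[ \M_n(\bxi)_{bc}=\sum_{\zeta^n(b)=\alpha c\beta}e(-|\alpha|_{\bxi}),\qquad b,c\in\mathcal A. \]
The sum has one term for each occurrence of $c$ in $\zeta^n(b)$, and $\alpha$ is the possibly empty prefix before that occurrence. Sorting the letters of $\zeta^{n}(b)=\zeta^{n-1}(\zeta(b))$ by the letter of $\zeta(b)$ they come from gives $\M_n(\bxi)=\M_1(A^{n-1}\bxi)\M_{n-1}(\bxi)$, and so
\begin{equation}\label{cocycle}
\M_n(\bxi)=\M_1(A^{n-1}\bxi)\cdots\M_1(A\bxi)\M_1(\bxi).
\end{equation}
We use the Frobenius norm. It is submultiplicative, and $\|\M_1(\bxi)\|\le\|A\|$.

Let $V$ be the minimal subspace of $\bv$, and suppose that no eigenvalue of $A|_V$ is zero or a root of unity. Then $A$ is measure-preserving and ergodic on $(\T_V,m_V)$ \cite[Corollary 2.20]{EW}. By the Furstenberg--Kesten theorem \cite{FK}, there is a constant $\chi_{\zeta,\bv}\in[-\infty,\infty)$ such that
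\begin{equation}\label{exponent}
\frac1n\log\|\M_n(\bxi)\|\longrightarrow\chi_{\zeta,\bv}\quad\text{for $m_V$-a.e.\ }\bxi\in\T_V.
\end{equation}
This is the \emph{essential Lyapunov exponent} of \cite{Yaari}.

For $\bw>\mathbf0$, the \emph{substitution $\R$-action} associated with $\bw$ is the suspension flow $(\phi_s)$ over $T$ on
\[ Y_{\bw}=\{(x,t):x\in X_\zeta,\ 0\le t<w_{x_0}\}. \]
Think of $(x,t)$ as a tiling of the line by tiles of types $x_j$ and lengths $w_{x_j}$, in which the tile $x_0$ begins at $-t$. The map $\phi_s$ moves the origin by $s$. Since $T$ is uniquely ergodic, so is the flow. Its invariant probability measure is $(\mu\times dt)/\kappa(\bw)$, where $\kappa(\bw)=\int w_{x_0}\,d\mu(x)$. By \eqref{pf},
\begin{equation}\label{mean length}
1/\kappa(A^n\bw)=O(\theta^{-n}).
\end{equation}

A tile of type $b$ in $Y_{A^n\bw}$ has length $|\zeta^n(b)|_{\bw}$, so it can be cut into tiles of $Y_{\bw}$ that spell $\zeta^n(b)$. Cutting every tile defines a map
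\[ \pi_n:Y_{A^n\bw}\to Y_{\bw},\qquad \pi_n(x,t)=\phi_t(\zeta^n(x),0), \]
where the block $\zeta^n(x_0)$ of $\zeta^n(x)$ starts at position $0$. This map commutes with the flows, so it is measure-preserving by unique ergodicity. We never need to know whether it is injective, and this is why recognizability plays no role.

The \emph{spectral measure} $\sigma_f$ of $f\in L^2(Y_{\bw})$ is defined by $\int_\R e(s\omega)\,d\sigma_f(\omega)=\langle f\circ\phi_s,f\rangle$ for $s\in\R$. Spectral measures for $T$ are defined in the same way on $\T$. The spectrum is \emph{purely singular} if all spectral measures are singular with respect to Lebesgue measure. We use three facts:
\begin{enumerate}[label=(S\arabic*)]
\item $\sigma_{f\circ\pi_n}=\sigma_f$.
\item If $g=\sum_jf\circ\phi_{-s_j}$ is a finite sum, then $d\sigma_g=\bigl|\sum_je(-s_j\omega)\bigr|^2d\sigma_f$.
\item For a Borel set $E$, the map $f\mapsto\sigma_f(E)^{1/2}$ is a seminorm bounded by $\|f\|_2$.
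\end{enumerate}
The first two follow by comparing Fourier transforms. The third holds because $\sigma_f(E)^{1/2}$ is the norm of the spectral projection of $f$ corresponding to $E$.

The following inequality replaces the local dimension estimates.

\begin{lemma}\label{key lemma}
Let $\bw>\mathbf0$ and $c\in\mathcal A$, and let $\psi\in L^2(\R)$ vanish outside $[0,w_c)$. Define $f(x,t)=1_{\{x_0=c\}}\psi(t)$ on $Y_{\bw}$. There is a constant $C$ such that, for every $n\ge1$ and every Borel set $E\subset\R$,
\[ \sigma_f(E)\le C\,\theta^{-n}\sup_{\omega\in E}\|\M_n(\omega\bw)\|^2. \]
\end{lemma}
\begin{proof}
On $Y_{A^n\bw}$ define $f_b(x,t)=1_{\{x_0=b\}}\psi(t)$ for $b\in\mathcal A$. By \eqref{mean length},
\[ \|f_b\|_2^2\le\|\psi\|_2^2/\kappa(A^n\bw)=O(\theta^{-n}). \]
When a tile of type $b$ is cut, its pieces of type $c$ begin at the distances $|\alpha|_{\bw}$ from its left end, where $\zeta^n(b)=\alpha c\beta$. The function $f\circ\pi_n$ places a copy of $\psi$ on each of these pieces, while $f_b$ places one copy at the left end. Thus
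\begin{equation}\label{lift}
f\circ\pi_n=\sum_{b\in\mathcal A}\ \sum_{\zeta^n(b)=\alpha c\beta}f_b\circ\phi_{-|\alpha|_{\bw}}.
\end{equation}
By (S2), the inner sum has spectral measure $|\M_n(\omega\bw)_{bc}|^2\,d\sigma_{f_b}(\omega)$. Now (S1) and (S3) give
\[ \sigma_f(E)^{1/2}\le\sum_b\Bigl(\int_E|\M_n(\omega\bw)_{bc}|^2\,d\sigma_{f_b}\Bigr)^{1/2}\le\sup_{\omega\in E}\|\M_n(\omega\bw)\|\sum_b\|f_b\|_2.\qedhere \]
\end{proof}

\begin{proposition}\label{spectral proposition}
Let $\bv>\mathbf0$, and let $G\subset\R$ be a Borel set such that
\[ \|\M_n(\omega A^\ell\bv)\|=o(\theta^{n/2})\quad\text{as }n\to\infty \]
for each $\omega\in G$ and each $\ell\ge0$. Then $\sigma_f(G)=0$ for all $f\in L^2(Y_{\bv})$.
\end{proposition}
\begin{proof}
First let $\bw=A^\ell\bv$, and let $f$ be as in Lemma \ref{key lemma}. For $\varepsilon>0$, the sets $E_n=\{\omega:\|\M_n(\omega\bw)\|^2\le\varepsilon\theta^n\}$ satisfy $\sigma_f(E_n)\le C\varepsilon$. Each point of $G$ lies in all but finitely many $E_n$, so $\sigma_f(G)\le C\varepsilon$ by Fatou's lemma. Hence $\sigma_f(G)=0$. Summing over $c$ and using (S3), we find that $\sigma_g(G)=0$ for every $g\in L^2(Y_{A^\ell\bv})$ that depends only on $(x_0,t)$.

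Next let $f$ be a bounded Borel function on $Y_{\bv}$ that depends only on $t$ and $x_{-m},\dots,x_m$, for some $m$. Such functions are dense in $L^2(Y_{\bv})$, so by (S3) it suffices to treat them. Put $L=(m+1)\max_av_a$ and
\[ D_\ell=\{(x,t)\in Y_{A^\ell\bv}:L\le t\le(A^\ell\bv)_{x_0}-L\}. \]
For $(x,t)\in D_\ell$, the $2m+1$ central tiles of $\pi_\ell(x,t)$ are all cut from the tile $x_0$. So $g=1_{D_\ell}\cdot(f\circ\pi_\ell)$ depends only on $(x_0,t)$, and $\sigma_g(G)=0$. The complement of $D_\ell$ has measure at most $2L/\kappa(A^\ell\bv)$. By (S1), (S3) and \eqref{mean length},
\[ \sigma_f(G)=\sigma_{f\circ\pi_\ell}(G)\le\|f\circ\pi_\ell-g\|_2^2\le\frac{2L\|f\|_\infty^2}{\kappa(A^\ell\bv)}\xrightarrow[\ell\to\infty]{}0.\qedhere \]
\end{proof}

It remains to bound the cocycle along u.d.\ orbits. The idea of doing so by subadditivity is taken from \cite{BS22}. We shorten that step in two ways. Using $\log^+=\max\{0,\log\}$ removes all questions of integrability. The standard averaging over the positions of the blocks removes the need for uniform distribution along arithmetic progressions.

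\begin{lemma}\label{growth lemma}
In the setting of \eqref{exponent}, assume that $\chi_{\zeta,\bv}<\frac12\log\theta$. If $\bxi\in V$ and $(A^n\bxi)$ is u.d.\ in $\T_V$, then $\|\M_n(\bxi)\|=o(\theta^{n/2})$.
\end{lemma}
\begin{proof}
The functions $F_k=\frac1k\log^+\|\M_k\|$ are continuous on $\T_V$, take values in $[0,\log\|A\|]$, and converge a.e.\ to $\max\{0,\chi_{\zeta,\bv}\}<\frac12\log\theta$. By bounded convergence we can fix $k$ with $\int F_k\,dm_V<\frac12\log\theta$.

Let $0\le i<k\le n$. Group the factors in \eqref{cocycle} into blocks $\M_k(A^j\bxi)$ with $j\equiv i\pmod k$, leaving fewer than $k$ factors at each end. Since $F_k\ge0$, this gives
\[ \log^+\|\M_n(\bxi)\|\le2k\log\|A\|+k\sum_{\substack{0\le j<n\\ j\equiv i\ (\mathrm{mod}\ k)}}F_k(A^j\bxi). \]
Averaging over $i$ and using uniform distribution, we obtain
\[ \log^+\|\M_n(\bxi)\|\le2k\log\|A\|+\sum_{j<n}F_k(A^j\bxi)=n\int F_k\,dm_V+o(n).\qedhere \]
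\end{proof}

We can now prove the criterion, \cite[Theorem 4.5]{Yaari}. By Proposition \ref{ud proposition}, both exponents in the statement are defined.

\begin{theorem}\label{main theorem}
Let $\zeta$ be a primitive substitution on $d\ge2$ letters, let $A=S_\zeta^t$, and let $\theta$ be its Perron--Frobenius eigenvalue.
\begin{enumerate}[font=\normalfont,label=(\alph*)]
\item If $\bv\in\ker p_\theta(A)$ is positive and $\chi_{\zeta,\bv}<\frac12\log\theta$, then the spectrum of the $\R$-action associated with $\bv$ is purely singular.
\item Let $\vec1=(1,\dots,1)^t$ and $V=\Span_\R\{\vec1,\dots,A^{d-1}\vec1\}$. Assume that $A|_V$ is non-singular and non-degenerate, with no root of unity among its eigenvalues. If $\chi_{\zeta,\vec1}<\frac12\log\theta$, then the spectrum of the $\Z$-action is purely singular.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (b) put $\bv=\vec1$. In both cases let $V$ be the minimal subspace of $\bv$, and let
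\[ G=\{\omega\in\R:(A^n\omega\bv)\text{ is u.d.\ in }\T_V\}. \]
This set is Borel by Weyl's criterion, and its complement is Lebesgue-null by Proposition \ref{ud proposition}. Deleting finitely many terms preserves uniform distribution, so Lemma \ref{growth lemma} applies to $\bxi=\omega A^\ell\bv$ for all $\omega\in G$ and $\ell\ge0$. By Proposition \ref{spectral proposition}, every spectral measure of the flow on $Y_{\bv}$ is carried by the null set $\R\setminus G$. This proves (a).

For (b), take $f\in L^2(X_\zeta,\mu)$ and define $\tilde f(x,t)=f(x)$ on $Y_{\vec1}$. Then $\langle f\circ T^n,f\rangle=\langle\tilde f\circ\phi_n,\tilde f\rangle$ for all $n\in\Z$, so the spectral measure of $f$ is the image of $\sigma_{\tilde f}$ under $\R\to\T$. It is carried by the image of $\R\setminus G$, which is null.
\end{proof}

\begin{remark}
(a) Part (a) includes the self-similar action, where $\bv$ is the Perron--Frobenius eigenvector of $A$. It includes every positive $\bv$ when the characteristic polynomial of $A$ is irreducible, since then $p_\theta(A)=0$. The statement in \cite{Yaari} also assumes aperiodicity, which we did not use.

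(b) The closest predecessor of Proposition \ref{spectral proposition} is \cite[Corollary 4.5]{BS20}; see also the account in \cite[Section 2]{Sol24}. There, local dimensions are used to show that spectral measures vanish on the set where the upper exponential growth rate of the cocycle is less than $\frac12\log\theta$. Our hypothesis is weaker, as it requires no exponential gap.

(c) The identity \eqref{lift} is a form of the renormalization behind the matrix Riesz products of \cite{Queffelec,BS14} and the pair correlation equations of \cite{BFGR,BGM}. The last two papers also avoid local dimensions, by iterating an equation for the density of the absolutely continuous part. The resulting criterion \cite[Theorem 3.28]{BGM} concerns the diffraction of self-similar tilings, and assumes that the determinant of the cocycle is not identically zero. Applying the renormalization to functions lets us treat all tile lengths and the whole dynamical spectrum, without inverting any matrix.
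\end{remark}

\section{Examples}\label{examples section}
Two classical substitutions of length $2$ illustrate the argument. For both we take $\bv=\vec1$, so that $\theta=2$ and $A$ acts on $\T_V\cong\T$ by doubling. We write $z=e(-\omega)$, and recall that $\int_0^1\log|1\pm z|\,d\omega=0$.

\begin{example}
For the Thue--Morse substitution $0\mapsto01$, $1\mapsto10$, the matrix $\M_1(\omega\vec1)$ has the constant eigenvectors $(1,\pm1)^t$, with eigenvalues $1\pm z$. The ergodic theorem gives $\chi_{\zeta,\vec1}=0$. The set $G$ in the proof of Theorem \ref{main theorem} consists of the numbers that are normal in base $2$. We recover the well-known singularity of the spectrum, in the form that every spectral measure is carried by the non-normal numbers.
\end{example}

\begin{example}
For the Rudin--Shapiro substitution $0\mapsto01$, $1\mapsto02$, $2\mapsto31$, $3\mapsto32$, the matrix $\M_1(\omega\vec1)$ preserves the subspaces $\{(a,b,b,a)^t\}$ and $\{(a,b,-b,-a)^t\}$. It acts on them by
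\[ \begin{pmatrix}1&z\\1&z\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&z\\1&-z\end{pmatrix}, \]
respectively. The $n$-step product of the first blocks has norm $2\prod_{j=1}^{n-1}|1+z^{2^j}|$, which is $\exp(o(n))$ for a.e.\ $\omega$. The second block is $\sqrt2$ times a unitary matrix. Hence $\|\M_n(\omega A^\ell\vec1)\|=O(2^{n/2})$ for a.e.\ $\omega$ and every $\ell$. The spectrum nevertheless has a Lebesgue component \cite{Queffelec}, so $o(\theta^{n/2})$ cannot be replaced by $O(\theta^{n/2})$ in Proposition \ref{spectral proposition}.
\end{example}

\end{document}
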